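\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\def\ep{\epsilon}
\def\p{\partial}
\def\R{\mathbb R}
\def\X{\mathcal X}
\def\Y{\mathcal Y}
\def\G{\mathcal G}
\newcommand{\mc}{\mathcal}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jet}[1]{[\![#1]\!]}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[Subcritical shallow water equations in a polygon]{The Nonlinear 2D Subcritical Shallow Water Equations in a Convex Polygon: Open boundary conditions and well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give boundary conditions under which the nonlinear inviscid rotating shallow water equations are well-posed in a rectangle, or in any convex polygon, when the flow is subcritical and every side is open. The solutions are $C^1$ up to the corners. They exist for a short time for flows of any size that cross the sides transversally, and for all time near a uniform flow. If the inflow condition is allowed to be nonlocal, no assumption on the direction of the flow is needed.
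\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A limited area model of the atmosphere or the ocean computes the flow in a window cut out of a larger domain. The edge of the window is artificial, and one has to find conditions on it for which the equations are well-posed \cite{OS78,WPT97}. In the basic example the window is a rectangle, the fluid passes through all four sides, and it moves more slowly than the gravity waves. We know of no well-posedness theorem for the nonlinear shallow water equations in this situation. The purpose of this article is to prove one.

The equations are
\begin{equation}\label{swe}
\begin{cases}
\p_tu+u\cdot\nabla u+g\nabla h+fu^\perp=F,\\
\p_th+\dv(hu)=0,
\end{cases}
\end{equation}
in a bounded convex polygon $\Omega\subset\R^2$. Here $u$ is the velocity, $u^\perp=(-u_2,u_1)$, $h$ is the depth and $g$ is gravity. The Coriolis parameter $f(x)$ and the force $F(t,x)$, which may include topography, are smooth with bounded derivatives. The flow is subcritical if $|u|^2<gh$.

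Huang and Temam \cite{HT14a} studied the linearization of \eqref{swe} at a constant state in a rectangle. They obtained a contraction semigroup on $L^2$ in each of five regimes, and named the nonlinear equations and other convex polygons as the next goals. The nonlinear problem in a rectangle has since been treated in regimes where $|u|^2>gh$ \cite{HPT15,HT15}. For subcritical flows, \cite{HT14b} assumes periodicity in one direction, which removes the corners. Two obstacles appear when the corners are kept. First, the stationary operator has an elliptic part. Under the subcritical boundary conditions of \cite{HT14a} this produces unbounded gradients (Proposition \ref{prop-sing}), so that the classical quasilinear theory does not apply. Second, a corner between two inflow sides sheds a singularity into the domain along the particle paths, and even smooth data need not give solutions in $H^3$.

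We overcome both obstacles with a different pair of local boundary conditions, \eqref{bc} below, and work in $H^s$ with $2<s<5/2$. The main results are the following.
\begin{itemize}
\item The problem is locally well-posed for subcritical data of any size whose normal velocity does not vanish on the sides (Theorem \ref{thm-local}). For $t>0$ the only requirement on the boundary data at the corners is continuity. The bound $s<5/2$ is sharp.
\item Near a uniform flow the solution is global, and it forgets its initial state exponentially fast (Theorem \ref{thm-global}). No friction is needed.
\item With a nonlocal form of the inflow condition, the local theory holds with no assumption on the normal velocity (Theorem \ref{thm-any}). The inflow set may then move and change its topology.
\end{itemize}

For hyperbolic problems in smooth domains we refer to \cite{BS07}, and for the pathologies caused by corners to \cite{Osh73,Osh74,MR17}. The other nonlinear results with corners that we know for compressible flow involve solid walls. Godin \cite{God21} treats impermeable domains, Fang, Xiang and Xiao \cite{FXX22} treat potential flow near a right angle, and Gazzola and Secchi \cite{GS01} treat flow through a rectangular duct by reflection. Among recent works on open boundaries, \cite{DX26} concerns entropy stable conditions for \eqref{swe} in smooth domains. Yang \cite{Yan26} proves global existence and decay for quasilinear systems in smooth domains and periodic channels; for gas dynamics his result is applied to a periodic channel with damping.

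Several ingredients are borrowed. Prescribing the vorticity at inflow goes back to \cite{CFN50,Yud64}. Our other condition is related to the radial radiation conditions of Bayliss and Turkel \cite{BT80}. Subtracting a Biot--Savart field to obtain a better wave equation is used by Wang \cite{Wan22} for the Cauchy problem. The recovery of space derivatives from time derivatives follows Kato \cite{Kat85}, and the decay estimate uses the multiplier of Morawetz \cite{Mor61}. Two observations make these tools work at the corners. If one oblique derivative is used on all sides, the gravity waves have the corner regularity of a Dirichlet problem. And below $H^{3/2}$, the incoming vorticity is the restriction of a vorticity transported in the whole plane.

The boundary conditions are described at the end of this introduction. Section \ref{sec-trace} contains a trace theorem and the construction of the vorticity. Section \ref{sec-wave} treats the irrotational part, starting with an elliptic regularity theorem. The two parts are combined in Section \ref{sec-lin} to solve the linear equations. The nonlinear theorems are stated and proved in Section \ref{sec-main}.

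\textbf{The boundary conditions.}
Let $B=gh+|u|^2/2$ be the Bernoulli function, let $\omega=\curl u=\p_1u_2-\p_2u_1$, and put $c^2=gh=B-|u|^2/2$. For the unknown $U=(B,u)$ the system \eqref{swe} becomes
\begin{equation}\label{swe2}
\begin{cases}
(\p_t+u\cdot\nabla)B-u\cdot(\p_t+u\cdot\nabla)u+c^2\dv u=0,\\
\p_tu+\nabla B+\omega u^\perp=F-fu^\perp .
\end{cases}
\end{equation}
We place the origin inside $\Omega$ and denote the closed sides by $\Gamma_j$ and their outer normals by $n_j$. Fix a smooth vector field $b$ on $\overline\Omega$ with $b\cdot n_j>0$ on every $\Gamma_j$, for instance $b=\kappa x$ with $\kappa>0$. We impose
\begin{equation}\label{bc}
\begin{cases}
B-b\cdot u=\beta&\text{on }\p\Omega,\\
\omega=\omega_b&\text{on }\Gamma_-,
\end{cases}
\end{equation}
where $\Gamma_-$ is the union of the inflow sides. In the limiting case $b=u+cn$, the linearization of the first condition prescribes the incoming Riemann invariant. In effect we have replaced the normal by a direction which does not jump at the corners.

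Put $N=c^2I-u\otimes u$, which is positive definite for a subcritical state. Let $\theta_j\in(0,\pi)$ be the angle of $\Omega$ at its $j$th vertex in the metric $N^{-1}$. Given $s\in(2,5/2)$ and $\nu>0$, we call a state \emph{$\nu$-admissible} if
\begin{equation}\label{adm}
c^2-|u|^2\geq\nu,\quad c^2-|u-b|^2\geq\nu\quad\text{in }\overline\Omega,\qquad \pi/\theta_j\geq s-1+\nu\quad\text{for all }j.
\end{equation}
We call it \emph{$\nu$-transversal} if $|u\cdot n_j|\geq\nu$ on every $\Gamma_j$. Every continuous state which is subcritical in $\overline\Omega$ is admissible if $b=\kappa x$ with $\kappa$ small and $s$ is close to $2$. In a rectangle
\begin{equation}\label{angle}
\cos\theta_j=\pm\frac{u_1u_2}{\sqrt{(c^2-u_1^2)(c^2-u_2^2)}},
\end{equation}
with the plus sign at the south-west and north-east corners. There every $s\in(2,5/2)$ is allowed if $|u|^2\leq\frac23c^2$ at the vertices.

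\section{Trace and transport theorems}\label{sec-trace}

\subsection{Function spaces}
Throughout, $s=2+\ep$ with $0<\ep<1/2$, $\mc I=\{0,\ep,1,s-1,s\}$ and $\p=(\p_t,\nabla)$. We write $\norm{\cdot}_r$ for the norm of $H^r(\R^2)$, or of its space of restrictions $H^r(\Omega)$. Let $E$ be an extension operator which is bounded for all real $r$ \cite{Ryc99}, cut off so that its values are supported in a fixed disc. We use the product rule
\begin{equation}\label{prod}
H^{r_1}\cdot H^{r_2}\subset H^r\quad\text{if}\quad r_1+r_2>0,\quad r\leq\min(r_1,r_2),\quad r<r_1+r_2-1 .
\end{equation}
Since $\ep<1/2$, Hardy's inequality holds in $H^\ep$ of a polygon \cite[\S1.4.4]{Gri85}. Together with the double integral form of the norm, it gives the following fact.
\begin{itemize}
\item[(Z)] Let $\Lambda$ be a bi-Lipschitz embedding of a polygon $\mc F$ in $\R^2$. If $w\in H^\ep(\R^2)$, then $w\circ\Lambda\in H^\ep(\mc F)$. If $w\in H^\ep(\mc F)$, then $w\circ\Lambda^{-1}$, extended by zero, is in $H^\ep(\R^2)$.
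\end{itemize}

Let $\sigma\geq0$ and let $k$ be its integer part. For functions on $(0,T)\times\Omega$ or $(0,T)\times\R^2$ we set
\[
\jet{w(t)}_\sigma=\sum_{j\leq k}\norm{\p_t^jw(t)}_{\sigma-j},\qquad
\norm{w}_{\X^\sigma}=\operatorname*{ess\,sup}_{0<t<T}\jet{w(t)}_\sigma .
\]
For $\sigma<0$ the sum is empty. The space $\Y^\sigma$ is defined like $\X^\sigma$, with the sum over $j\leq k+1$. Thus, for $\sigma\geq1$, $\nabla$ maps $\X^\sigma$ into $\Y^{\sigma-1}$, a spatial operator of order $-1$ maps $\Y^{\sigma-1}$ into $\X^\sigma$, and
\begin{equation}\label{lower}
\norm{w}_{\Y^{\sigma-1}}\leq\jet{w(0)}_\sigma+T\norm{w}_{\Y^\sigma}.
\end{equation}
By \eqref{prod}, if $\tau\in\{s-1,s\}$, $\sigma\in\mc I$ and $\sigma\leq\tau$, then
\begin{equation}\label{prod2}
\X^\tau\cdot\X^\sigma\subset\X^\sigma,\qquad \Y^\tau\cdot\Y^\sigma\subset\Y^\sigma,
\end{equation}
and the corresponding bounds hold at each time.

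We denote by $H^{r+1/2}(\p\Omega)$ the space of traces of $H^{r+1}(\Omega)$. The space $\G^\sigma$ consists of the functions $\gamma$ on $(0,T)\times\p\Omega$ such that
\[
\p_t^j\gamma\in C([0,T];H^{\sigma-j-1/2}(\p\Omega))\quad(j<k),\qquad
\mathbf 1_{(0,T)}\p_t^k\gamma\in H^{\sigma-k}(\R\times\p\Omega).
\]
On a surface made of flat faces, $H^r$ will mean $H^r$ on each face and, if $r>1$, continuous across the edges. Then $H^s((0,T_0)\times\p\Omega)\subset\G^s$, uniformly for $T\leq T_0$. Indeed, for $r\in\{s-1,s\}$, a continuous function on $\p\Omega$ which is $H^{r-1/2}$ on each side is the trace of an $H^r$ function. To see this, map a corner linearly to a quadrant, lift the values on one side, and lift the remainder on the other side after an odd reflection.

\subsection{The reference flow}\label{sec-ref}
The linear equations will have coefficients $\bar U=(\bar B,\bar u)\in\Y^s$ on $(0,T)\times\Omega$, where $T\leq T_0$. We assume that $\bar U(t)$ is $\nu$-admissible and $\nu$-transversal for each $t$, and that
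\[
\jet{\bar U(0)}_s+\norm{\bar U}_{\X^{2+\ep/2}}\leq K_0,\qquad \norm{\bar U}_{\Y^s}\leq K.
\]
We extend $\bar u$ to $\R^2$ as $u^\circ+E(\bar u-u^\circ)$, where $u^\circ$ is the mean of $\bar u(0)$. We then extend it in time, evenly about $t=T$ and by its initial value for $t\geq2T$. With $D=\p_t+\bar u\cdot\nabla$, our last assumption is
\begin{equation}\label{accel}
8T_0\norm{D\bar u}_{L^\infty((0,2T_0)\times\R^2)}\leq\nu .
\end{equation}
It holds if $T_0$ is small in terms of $\nu$ and $K_0$. It also holds for any given $T_0$ if $\bar U$ is close enough to a constant.

Constants $C_0$ may depend on $\Omega,b,s,\nu,K_0,T_0$. Constants $C$ may also depend on $K$. Neither depends on $T$. We write $x\lesssim y$ for $x\leq(C_0+CT)y$. Since $T\leq T_0$, products and exponentials of such factors are bounded by factors of the same form. The extension in time was chosen so that
\begin{equation}\label{intu}
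\int_0^{2T_0}\norm{\p\bar u}_{s-1}\,dt\lesssim1 .
\end{equation}

Let $Y(t';t,x)$ be the position at time $t'$ of the particle of $\bar u$ which is at $x$ at time $t$, and let $\Lambda(t,x)=Y(0;t,x)$. Move the outflow sides of $\Omega$ outwards by a small distance depending on $\nu$ and $K_0$. This gives a convex polygon $\Omega'$, and $\bar u\cdot n\leq-\nu/2$ on the union $\Gamma'_-$ of its prolonged inflow sides. Put
\[
\mc S=(\{0\}\times\overline\Omega)\cup([0,T_0]\times\Gamma_-),\qquad
\mc S'=(\{0\}\times\overline{\Omega'})\cup([0,2T_0]\times\Gamma'_-).
\]

\begin{lemma}\label{lem-label}
The map $\Lambda$ is a bi-Lipschitz embedding of $\mc S'$, and of each face $[0,2T_0]\times\Gamma_j$, with constants $C_0$.
\end{lemma}
\begin{proof}
The map $\Lambda$ is Lipschitz, and each $\Lambda(t,\cdot)$ is bi-Lipschitz. Let $(t,x),(t',x')\in\mc S'$ with $t>t'$, and let $y=Y(t';t,x)$. The point $x$ lies on a prolonged inflow side with normal $n$, and $(x-x')\cdot n\geq0$ by convexity. By \eqref{accel} the velocity of a particle varies by at most $\nu/4$, so $(y-x)\cdot n\geq\nu(t-t')/4$. Hence $|y-x'|\geq\nu(t-t')/4$, and
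\[
|t-t'|+|x-x'|\leq C_0|y-x'|\leq C_0|\Lambda(t',y)-\Lambda(t',x')|.
\]
It remains to note that $\Lambda(t',y)=\Lambda(t,x)$. On a single face $(x-x')\cdot n=0$, so the argument works for either sign of $\bar u\cdot n$.
\end{proof}

\subsection{A trace theorem}
A function which is regular along the particle paths loses no derivatives on a transversal side.

\begin{prop}\label{prop-trace}
Let $\sigma\in\mc I$, and let $w$ and $Dw$ belong to $\X^\sigma$ on $(0,T)\times\R^2$. Then, for $|\alpha|\leq k$, $\p^\alpha w$ belongs to $C([0,T];H^{\sigma-k})$ and has a trace in $\G^{\sigma-k}$, with
\[
\norm{w}_{\X^\sigma}+\sum_{|\alpha|\leq k}\norm{\p^\alpha w}_{\G^{\sigma-k}}\lesssim\jet{w(0)}_\sigma+\int_0^T\jet{Dw}_\sigma\,dt .
\]
In particular $w$ has a trace in $\G^\sigma$. If $\sigma<2$, the same holds on $(0,2T_0)$ for the traces on the lateral faces of $\mc S'$.
\end{prop}
\begin{proof}
Let $r=\sigma-k\in\{0,\ep\}$ and $v=\p^\alpha w$. By Leibniz' rule and \eqref{prod},
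\[
\norm{Dv}_r\leq C_0\jet{Dw}_\sigma+C_0\jet{\p\bar u}_{s-1}\jet{w}_\sigma .
\]
If $k\leq1$ we may replace $\jet{\p\bar u}_{s-1}$ by $\norm{\p\bar u}_{s-1}$, for which \eqref{intu} is available. Integration along the particle paths gives
\[
v(t,x)=v(0,\Lambda(t,x))+\int_0^t(Dv)\big(t',Y(t';0,\Lambda(t,x))\big)\,dt' .
\]
Composition with a bi-Lipschitz map is bounded on $H^r$. So this formula gives continuity in time, and Gronwall's lemma gives the bound in $\X^\sigma$. On a lateral face, Lemma \ref{lem-label} and (Z) show that the integrand, cut off to $t'<t<T$, has $H^r$ norm at most $C_0\norm{Dv(t')}_r$. The first term is treated in the same way, and the trace estimate follows. By mollification in $x$ and Friedrichs' lemma, these traces agree with the usual ones when the latter exist, and they commute with tangential derivatives.
\end{proof}

\subsection{The vorticity equation}
We now realize the inflow data by a choice of initial data outside $\Omega$.

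\begin{thm}\label{thm-vort}
Let $r\in\{0,s-1\}$, $\omega_0\in H^r(\Omega)$ and $\omega_b\in H^r((0,T_0)\times\Gamma_-)$. If $r>1$, assume that $\omega_0=\omega_b(0)$ on $\Gamma_-$. Let $p\in\X^r$ on $(0,T)\times\R^2$ be supported in a fixed disc. Then there is a solution $\omega\in\X^r$ of
\begin{equation}\label{vort}
\p_t\omega+\dv(\omega\bar u)=p\quad\text{in }(0,T)\times\R^2,
\end{equation}
supported in $\{|x|\leq C_0\}$, with $\omega(0)=\omega_0$ in $\Omega$, $\omega=\omega_b$ on $\Gamma_-$, and
\[
\norm{\omega}_{\X^r}\lesssim\norm{\omega_0}_r+\norm{\omega_b}_{H^r}+\norm{p(0)}_r+T\norm{p}_{\X^r}.
\]
The term $\norm{p(0)}_r$ is omitted when $r=0$. Any solution in $H^1((0,T)\times\Omega)$ with the same data is the restriction of $\omega$.
\end{thm}
\begin{proof}
Extend $p$ in time by zero if $r=0$, and in the same way as $\bar u$ otherwise. Let $\omega^\flat$ solve \eqref{vort} on $(0,2T_0)$ with $\omega^\flat(0)=0$, and put $\rho=\det\nabla\Lambda$. We have
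\[
D\nabla\Lambda=-\nabla\Lambda\,\nabla\bar u,\qquad D\rho^{\pm1}=\mp\rho^{\pm1}\dv\bar u .
\]
The Cauchy theory of transport equations \cite[\S3.2]{BCD11} gives $\omega^\flat\in\X^r$, and $\nabla\Lambda-I,\ \rho^{\pm1}-1\in\X^{s-1}$. Proposition \ref{prop-trace}, \eqref{intu} and Gronwall's lemma bound these functions. They also bound their traces in $H^r(\mc S')$ and $H^{s-1}(\mc S')$ respectively.

The solution of \eqref{vort} with initial value $w$ is $\omega^\flat+\rho\,w\circ\Lambda$. The pair $(\omega_0,\omega_b)$ defines a function $\omega_{\mc S}\in H^r(\mc S)$, and we need
\[
w\circ\Lambda=m:=(\omega_{\mc S}-\omega^\flat)/\rho\quad\text{on }\mc S .
\]
The map $(t,x)\mapsto(1+t)x$ flattens $\mc S'$ onto a plane polygon, and $\mc S$ onto a polygon in its interior. It is bi-Lipschitz and smooth on each face. By (Z), applied to the gradient, it identifies $H^r$ of these surfaces with $H^r$ of the polygons. Hence $m$ extends boundedly to an element of $H^r(\mc S')$ which vanishes near the boundary of $\mc S'$.

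Put $w=m\circ\Lambda^{-1}$ on $\Lambda(\mc S')$, and $w=0$ elsewhere. By Lemma \ref{lem-label}, $w\in L^2$. Now let $r=s-1$. By invariance of domain, the support of $w$ lies in the interior of $\Lambda(\mc S')$, so $w\in H^1(\R^2)$. On each face,
\[
(\nabla w)\circ\Lambda=(d\Lambda)^{-T}dm .
\]
On the bottom face $d\Lambda=I$. On a lateral face with unit tangent $\tau$, the columns of $d\Lambda$ are $-\nabla\Lambda\,\bar u$ and $\nabla\Lambda\,\tau$, and $\det d\Lambda=\pm\rho\,\bar u\cdot n$. The entries of $(d\Lambda)^{-1}$ are thus built from $H^{s-1}$ functions and Lipschitz functions, and they are multipliers of $H^\ep$. By (Z), $\nabla w$ is a finite sum of elements of $H^\ep(\R^2)$. So $w\in H^r(\R^2)$ with the required bound, and the estimate for $\omega$ follows as for $\omega^\flat$.

Finally, a backward path from a point of $(0,T)\times\Omega$ stays in $\Omega$ until it meets $\mc S$. Integration along these paths gives the last assertion.
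\end{proof}

\section{The irrotational part}\label{sec-wave}

Transversality and \eqref{accel} are not used in this section. We write $\bar c$ and $N$ for the wave speed and the matrix associated with $\bar U$, and $N:\nabla^2=\sum N_{ij}\p_i\p_j$.

\subsection{An elliptic regularity theorem}
For fixed $t$ define
\[
\mc E(t)\phi=\big(N:\nabla^2\phi,\ (b\cdot\nabla\phi+\phi)|_{\p\Omega}\big).
\]
Because $b$ is continuous at the corners, solutions of this problem are one derivative smoother there than solutions of the Dirichlet problem.

\begin{thm}\label{thm-ell}
For $r\in\{0,\ep,s-1\}$, $\mc E(t)$ is an isomorphism of $H^{r+2}(\Omega)$ onto $H^r(\Omega)\times H^{r+1/2}(\p\Omega)$, and $\norm{\mc E(t)^{-1}}\leq C_0$.
\end{thm}

We first recall the regularity of the Dirichlet problem.

\begin{lemma}\label{lem-dir}
Let $r\in\{0,\ep,s-1\}$ and $w\in H^1(\Omega)$. If $\dv(N\nabla w)\in H^{r-1}(\Omega)$ and $w|_{\p\Omega}\in H^{r+1/2}(\p\Omega)$, then $w\in H^{r+1}(\Omega)$, with the corresponding estimate.
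\end{lemma}
\begin{proof}
We may assume that $w$ has zero trace. The case $r=0$ is the Lax--Milgram theorem. Since $N$ is Lipschitz and $\Omega$ is convex, the statement holds for $r=1$ \cite[Theorem 3.2.1.2]{Gri85}, hence for $r=\ep$ by interpolation.

If $r=1+\ep$, we thus have $w\in H^2$ and $N:\nabla^2w\in H^\ep$. On a polygon whose angles are less than $\pi/(1+\ep)$, the Laplacian is an isomorphism of $H^{2+\ep}\cap H_0^1$ onto $H^\ep$ \cite[\S14]{Dau88}. Given $x_0\in\overline\Omega$, choose a triangle which coincides with $\Omega$ near $x_0$ and whose angles in the metric $N(x_0)^{-1}$ satisfy this bound. At a vertex an isosceles triangle will do, by \eqref{adm}. For a cutoff $\chi$, the matrix $\chi((x-x_0)/d)(N-N(x_0))$ has $C^{1/2}$ norm $O(d^{1/2})$. So it is a small multiplier of both $L^2$ and $H^\ep$ when $d$ is small. A Neumann series on the triangle shows that $w\in H^{2+\ep}$ near $x_0$.
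\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ell}]
Let $\phi\in H^2$ and $\mc E\phi=(p,\gamma)$. For any smooth vector field $\tilde b$,
\begin{equation}\label{diffell}
\dv\big(N\nabla(\tilde b\cdot\nabla\phi)\big)=\dv(\tilde b\,p)+\mc Q\phi,
\end{equation}
where $\mc Q$ is a second order operator with coefficients in $H^{1+\ep/2}$. By \eqref{prod}, $\mc Q$ maps $H^{r+1}$ into $H^{r-1}$. Suppose that $(p,\gamma)\in H^r\times H^{r+1/2}$ and $\phi\in H^{r+1}$. Taking $\tilde b$ with compact support in $\Omega$, we see from Lemma \ref{lem-dir} that $\phi\in H^{r+2}_{\rm loc}(\Omega)$. Taking $\tilde b=b$, we see that $b\cdot\nabla\phi+\phi\in H^{r+1}(\Omega)$, since this function has trace $\gamma$. Hence $(\nabla^2\phi)b\in H^r$.

Near $\p\Omega$ we have $b\neq0$. There a symmetric matrix $S$ is determined by $Sb$ and $N:S$, because $Sb=0$ makes $S$ a multiple of $b^\perp\otimes b^\perp$. Therefore $\phi\in H^{r+2}(\Omega)$. Applied for $r=\ep$ and then for $r=s-1$, this reduces bijectivity to the case $r=0$. For $r=0$ it gives, without any condition on the angles,
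\begin{equation}\label{semi}
\norm{\phi}_2\leq C\big(\norm{p}_0+\norm{\gamma}_{H^{1/2}}+\norm{\phi}_1\big).
\end{equation}

If $\mc E\phi=0$, then $\phi\in H^{s+1}\subset C^2(\overline\Omega)$, and $\phi$ attains its maximum at some $x_0\in\p\Omega$. The vector $-b(x_0)$ points into $\Omega$, also at a vertex. So $\phi(x_0)=-b\cdot\nabla\phi(x_0)\leq0$. The same applies to $-\phi$, and $\mc E$ is injective.

By \eqref{semi}, $\mc E$ is semi-Fredholm along the segment joining $(N,b)$ to $(I,x)$, so its index is constant. It therefore suffices to show that $\mc E$ is bijective when $N=I$ and $b=x$. Subtracting a Newtonian potential, we may take $p=0$. Then $w=x\cdot\nabla\phi+\phi$ must be the harmonic $H^1$ extension of $\gamma$, which forces
\[
\phi(x)=\int_0^1w(\tau x)\,d\tau .
\]
Conversely this function is harmonic, belongs to $H^1$, and satisfies $x\cdot\nabla\phi+\phi=w$. It belongs to $H^2$ by the algebraic argument above.

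Finally, the $\nu$-admissible states with $H^{2+\ep/2}$ norm at most $K_0$ form a compact subset of $H^{s-1}$, and $\mc E$ depends continuously on $\bar U\in H^{s-1}$. This gives the uniform bound.
\end{proof}

\subsection{The wave equation}
We consider
\begin{equation}\label{wave}
\begin{cases}
P\phi:=\phi_{tt}+2\bar u\cdot\nabla\phi_t-N:\nabla^2\phi=p&\text{in }\Omega,\\
\phi_t+b\cdot\nabla\phi=\gamma&\text{on }\p\Omega,\\
(\phi,\phi_t)=(\phi_0,\phi_1)&\text{at }t=0.
\end{cases}
\end{equation}
Put $R=\phi_t+b\cdot\nabla\phi$, $v=\nabla\phi$, $a=2\bar u-b$ and $M=\bar c^2I-(\bar u-b)\otimes(\bar u-b)$. Then
\[
(\p_t+a\cdot\nabla)R-M:\nabla v=p+(a\cdot\nabla b)\cdot v,\qquad
(\p_t+b\cdot\nabla)v-\nabla R=-(\nabla b)^Tv .
\]
By \eqref{adm} the form $e=R^2+Mv\cdot v$ is positive definite. For $\phi\in\X^2$ we obtain
\begin{equation}\label{ident}
\p_te+\dv\big(R^2a+(Mv\cdot v)b-2RMv\big)=2Rp+Q,
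\end{equation}
where
\begin{align*}
Q={}&(\dv a)R^2+\Big(M_t+\sum_l\p_l(b_lM)\Big)v\cdot v\\
&-2Mv\cdot(\nabla b)^Tv+2R(a\cdot\nabla b-\dv M)\cdot v .
\end{align*}
On $\p\Omega$ we have $R=\gamma$ and $b\cdot n>0$, so the outward flux is at least $-C_0\gamma^2$. Hence
\begin{equation}\label{energy}
\norm{\phi}_{\X^1}\leq C_0\Big(\norm{\phi_0}_1+\norm{\phi_1}_0+\norm{\gamma}_{\G^0}+\int_0^T\norm{p}_0\,dt\Big).
\end{equation}
For less regular data, a solution will mean a limit in $\X^1$ of $\X^2$ solutions whose data converge in these norms. By \eqref{energy} it is unique. We denote by $\phi_2$ the value of $\phi_{tt}(0)$ given by the equation.

\begin{thm}\label{thm-wave}
Let $\sigma\in\mc I$, $(\phi_0,\phi_1)\in H^{\sigma+1}\times H^\sigma$, $p\in\X^\sigma$ and $\gamma\in\G^\sigma$. Assume that $\phi_{j+1}+b\cdot\nabla\phi_j=\p_t^j\gamma(0)$ on $\p\Omega$ for $0\leq j<k$. Then \eqref{wave} has a solution with $\p\phi\in C([0,T];H^\sigma)$ and
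\begin{equation}\label{waveest}
\norm{\phi}_{\X^{\sigma+1}}\lesssim d_\sigma:=\norm{\phi_0}_{\sigma+1}+\norm{\phi_1}_\sigma+\norm{\gamma}_{\G^\sigma}+\jet{p(0)}_{\sigma-1}+\int_0^T\jet{p}_\sigma\,dt .
\end{equation}
\end{thm}
\begin{proof}
\emph{Step 1: existence for $\sigma=1$ when $p,\gamma$ are smooth in time.}
On $\mc H=H^1\times L^2$ consider
\[
A(t)(\phi_0,\phi_1)=(-\phi_1,\ 2\bar u\cdot\nabla\phi_1-N:\nabla^2\phi_0),
\]
with the time independent domain
\[
\mc D(A)=\{(\phi_0,\phi_1)\in H^2\times H^1:\ \phi_1+b\cdot\nabla\phi_0=0\text{ on }\p\Omega\}.
\]
The computation \eqref{ident}, with frozen coefficients, shows that $A(t)+C_0$ is accretive for the squared norm $\int_\Omega(e+\phi^2)$. These norms are Lipschitz in $t$. After elimination of $\phi_1$, the resolvent equation for $A(t)+\lambda$ is a compact perturbation of the problem in Theorem \ref{thm-ell}, so it has index zero. It is injective for $\lambda>C_0$, hence solvable.

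Thus $\{-A(t)\}$ is a stable family of generators \cite{Kat70} with constant domain, and it is $C^1$ in $t$. For such a family, an initial value in $\mc D(A)$ and a source in $C^1([0,T];\mc H)$ give a solution in $C([0,T];\mc D(A))\cap C^1([0,T];\mc H)$ \cite[Theorems 5.4.8 and 5.5.3]{Paz83}. We apply this to $(\phi,\phi_t-\tilde\gamma)$, where $\tilde\gamma(t)$ is the harmonic extension of $\gamma(t)$.

\emph{Step 2: the time derivative, and the cases $\sigma=1$ and $\sigma=0$.}
Let $\phi$ be a solution with $\p\phi\in C([0,T];H^1)$, and put $\psi=\phi_t$. The equation and the boundary condition say that
\[
\phi=\mc K\psi:=\mc E(t)^{-1}\Big(\psi_t+2\bar u\cdot\nabla\psi-p,\ \gamma-\psi+\phi_0+\int_0^t\psi\,dt'\Big).
\]
Taking difference quotients in $t$, we see that $\psi$ is the solution of
\begin{equation}\label{psi}
P\psi=\mc R\psi:=p_t-2\bar u_t\cdot\nabla\psi+N_t:\nabla^2\mc K\psi
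\end{equation}
with boundary datum $\gamma_t$ and Cauchy data $(\phi_1,\phi_2)$. Let $\sigma\in\{1,s-1,s\}$. For every $\psi\in\X^\sigma$, Theorem \ref{thm-ell} and \eqref{prod2} give
\begin{equation}\label{KR}
\begin{split}
\norm{\mc K\psi(t)}_{\sigma+1}&\leq C_0\big(d_\sigma+\sup_{t'\leq t}\jet{\psi(t')}_\sigma\big),\\
\jet{\mc R\psi(t)}_{\sigma-1}&\leq\jet{p(t)}_\sigma+C\big(d_\sigma+\sup_{t'\leq t}\jet{\psi(t')}_\sigma\big).
\end{split}
\end{equation}
For $\sigma=s$ the second line also uses $\p_t\mc E^{-1}=-\mc E^{-1}\mc E_t\mc E^{-1}$. For $\sigma=1$, \eqref{energy}, \eqref{KR} and Gronwall's lemma yield \eqref{waveest}. We now approximate $p$ and $\gamma$ by functions smooth in time, keeping $\gamma(0)$ fixed. This proves the case $\sigma=1$. The case $\sigma=0$ follows by density.

\emph{Step 3: $\sigma=\ep$.}
In the variables $(\phi,R)$ we have $\mc D(A)=H^2\times H_0^1$. Since $\ep<1/2$, $[\mc H,\mc D(A)]_\ep=H^{1+\ep}\times H^\ep$. In the same way $[L^2,H_0^1]_\ep=H^\ep$ on $(0,\infty)\times\p\Omega$. Interpolation between $\sigma=0$ and $\sigma=1$ gives the result for $p=0$, from any initial time. Duhamel's formula gives it for general $p$.

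\emph{Step 4: $\sigma=s-1$, and then $\sigma=s$.}
The solution $\phi$ exists by Step 2, and the theorem is known for $\sigma-1$. We solve \eqref{psi} by the iteration $P\psi^{m+1}=\mc R\psi^m$ in $\X^\sigma$, where all iterates have the Cauchy data $(\phi_1,\phi_2)$. For $\sigma=s$ the compatibility condition needed is the hypothesis with $j=1$. In that case $\mc R\psi^m(0)$ does not depend on $m$, and its $H^\ep$ norm is at most $C_0d_s$. By \eqref{KR}, applied to differences,
\[
\jet{(\psi^{m+1}-\psi^m)(t)}_\sigma\leq C\int_0^t\sup_{t''\leq t'}\jet{(\psi^m-\psi^{m-1})(t'')}_\sigma\,dt' .
\]
So the iteration converges, and Gronwall's lemma gives $\norm{\psi}_{\X^\sigma}\lesssim d_\sigma$. The same inequality with $\sigma=1$ shows that \eqref{psi} has only one solution in $\X^1$. Hence $\psi=\phi_t$. The relation $\phi=\mc K\psi$ gives the remaining regularity and \eqref{waveest}.
\end{proof}

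\subsection{Decay near a uniform flow}
Let $U^*=(B^*,u^*)$ be a constant subcritical state, with wave speed $c^*$, such that $s<1+\pi/\theta_j$ for all $j$.

\begin{prop}\label{prop-decay}
Let $b=\kappa x$ with $\kappa>0$ small enough. For each $\vartheta>0$ there are $T,\delta,C>0$ with the following property. If $\norm{\bar U-U^*}_{\Y^s}\leq\delta$ and $\sigma\in\{1,s\}$, then the solutions given by Theorem \ref{thm-wave} satisfy
\[
\norm{\p\phi(T)}_\sigma\leq\vartheta\norm{\p\phi(0)}_\sigma+C\big(\norm{p}_{\X^\sigma}+\norm{\gamma}_{\G^\sigma}\big).
\]
\end{prop}
\begin{proof}
The constants $c_1,C_1$ below do not depend on $T$ or $\delta$, nor on $\kappa$ until $\kappa$ is fixed. First let $p=\gamma=0$. Put $I=\int_\Omega\phi_t^2$ and $J=\int_{\p\Omega}|v|^2$, and let $\langle\phi\rangle$ be the mean of $\phi$. Let $\ell(x)=u^*\cdot x/(c^{*2}-|u^*|^2)$.

Suppose that $\bar U=U^*$. Then $N\nabla\ell=u^*$, and the form in \eqref{ident} reduces to $Q=-2\kappa\phi_t(\phi_t+u^*\cdot v)$. We use \eqref{ident}, and we also multiply the equation by $2\ell\phi_t$ and by $\phi-\langle\phi\rangle$. Since $\phi_t=-\kappa x\cdot v$ on $\p\Omega$ and $u^*\cdot\nabla\ell\geq0$, we find
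\begin{align*}
\frac d{dt}\int_\Omega e&\leq-2\kappa I-2\kappa\int_\Omega\phi_t\,u^*\cdot v-c_1\kappa J,\\
-\frac d{dt}\int_\Omega\ell\,(\phi_t^2+Nv\cdot v)&\leq2\int_\Omega\phi_t\,u^*\cdot v+C_1\kappa J,\\
\frac d{dt}\int_\Omega(\phi-\langle\phi\rangle)\phi_t&\leq-c_1\norm{v}_0^2+C_1(I+J).
\end{align*}
The last line uses the Poincar\'e and trace inequalities. For variable $\bar U$ these inequalities hold with errors $C_1\delta(\norm{\p\phi}_0^2+J)$. Add them with the weights $1,\kappa,\kappa^2$. Fix $\kappa$ small, and then take $\delta$ small. The quantity being differentiated is equivalent to $\norm{\p\phi}_0^2$, and the right side is at most $-\frac12c_1\kappa^2\norm{\p\phi}_0^2$. Thus there is $\mu>0$ such that, for $r=0$,
\begin{equation}\label{decay}
\norm{\p\phi(t)}_r\leq C_1e^{-\mu(t-t')}\norm{\p\phi(t')}_r\qquad(t\geq t').
\end{equation}

Theorem \ref{thm-ell}, applied to $\phi-\langle\phi\rangle$, gives for general $p,\gamma$ and $r\in\{0,\ep,s-1\}$
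\begin{equation}\label{recover}
\norm{\p\phi}_{r+1}\leq C_1\big(\norm{\p\phi_t}_r+\norm{\p\phi}_r+\norm{p}_r+\norm{\gamma}_{H^{r+1/2}}\big).
\end{equation}
If $p=\gamma=0$, then $\norm{P\phi_t}_0\leq C_1\delta\norm{\p\phi}_1$. Duhamel's formula for $\phi_t$, \eqref{recover} and Gronwall's lemma then give \eqref{decay} for $r=1$, with a smaller $\mu$. Interpolation gives it for $r=\ep$.

Now take general data, put $r=\sigma-k$ and $d=\norm{p}_{\X^\sigma}+\norm{\gamma}_{\G^\sigma}$, and normalize $\langle\phi_0\rangle=0$. For $j\leq k$, $\p_t^j\phi$ solves \eqref{wave} with boundary datum $\p_t^j\gamma$. Its source differs from $\p_t^jp$ by at most $C_1\delta\norm{\phi}_{\X^{\sigma+1}}$ in $H^r$. No compatibility condition is needed at the level $r$. So we may apply \eqref{decay} to the part due to the Cauchy data, and Theorem \ref{thm-wave} to the rest:
\[
\sum_{j\leq k}\norm{\p\p_t^j\phi(T)}_r\leq(C_1e^{-\mu T}+C_T\delta)\norm{\p\phi(0)}_\sigma+C_Td .
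\]
Apply \eqref{recover} to $\phi$ at the level $r$. If $\sigma=s$, apply it next to $\phi_t$ at the level $\ep$, and then to $\phi$ at the level $s-1$. This bounds $\norm{\p\phi(T)}_\sigma$ by $C_1$ times the left side, plus $C_1d$. We choose $T$ large and then $\delta$ small.
\end{proof}

\section{The linear shallow water equations}\label{sec-lin}

\subsection{The general case}
Under the assumptions of Subsection \ref{sec-ref} we consider
\begin{equation}\label{lin}
\begin{cases}
DB-\bar u\cdot Du+\bar c^2\dv u=G_0,\\
\p_tu+\nabla B+(\curl u)\bar u^\perp=G',
\end{cases}
\end{equation}
with the boundary conditions \eqref{bc} and $U(0)=U_0$. We write $G=(G_0,G')$. The system expresses $\p_tU$ linearly in $\nabla U$ and $G$, with coefficients polynomial in $\bar U$. Let $U_j=(B_j,u^{(j)})$ be the resulting value of $\p_t^jU(0)$. The compatibility conditions are
\begin{equation}\label{compat}
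B_j-b\cdot u^{(j)}=\p_t^j\beta(0)\ \text{ on }\p\Omega\quad(j=0,1),\qquad \curl u^{(0)}=\omega_b(0)\ \text{ on }\Gamma_- .
\end{equation}
The norms of $\omega_b$ are taken over $(0,T_0)\times\Gamma_-$.

\begin{thm}\label{thm-lin}
Let $U_0\in H^s$, $\beta\in\G^s$, $\omega_b\in H^{s-1}$ and $G\in\Y^s$ satisfy \eqref{compat}. Then the problem has a unique solution $U\in\Y^s$, and $U\in C([0,T];H^s)$. Moreover, let $\sigma\in\{1,s\}$. Every solution in $\Y^s$ satisfies
\begin{equation}\label{linest}
\begin{split}
\norm{U}_{\Y^\sigma}\leq{}&(C_0+CT)\big(\norm{U_0}_\sigma+\norm{\beta}_{\G^\sigma}+\norm{\omega_b}_{H^{\sigma-1}}+\jet{G(0)}_\sigma\big)\\
&+CT\norm{G}_{\Y^\sigma}
\end{split}
\end{equation}
whenever the right side is finite.
\end{thm}

We need a commutator estimate.

\begin{lemma}\label{lem-comm}
Let $A$ be a Fourier multiplier on $\R^2$ with symbol in $S^0$, and let $\sigma\in\{1,s\}$. Then $\norm{[\bar u_l,A]w}_{\X^\sigma}\leq C\norm{w}_{\Y^{\sigma-1}}$.
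\end{lemma}
\begin{proof}
The symbol satisfies $|A(\xi)-A(\xi')|\leq C|\xi-\xi'|/\langle\xi\rangle$. Hence the Fourier transform of $[\bar u_l,A]w$ is bounded by $C\langle\xi\rangle^{-1}\big(|\widehat{\nabla\bar u}|*|\hat w|\big)$. By \eqref{prod}, $[\bar u_l,A]$ maps $H^{r-1}$ into $H^r$ for $0\leq r\leq s$. This handles the term of $\p_t^j[\bar u_l,A]w$, $j\leq k$, in which no derivative falls on $\bar u$. If $i\geq1$ derivatives fall on $\bar u$, no cancellation is needed, because $H^{s-i}\cdot H^{\sigma-1-j+i}\subset H^{\sigma-j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lin}]
\emph{Step 1: the vortical part.}
Let $\sigma\in\{1,s\}$ and extend $G'$ by $E$. Let $\omega$ be given by Theorem \ref{thm-vort} with $r=\sigma-1$, $\omega_0=\curl u^{(0)}$ and $p=\curl G'$. By \eqref{vort}, $\omega\in\Y^{\sigma-1}$. The field $V=\omega\bar u^\perp-G'$ satisfies $\p_t\omega+\curl V=0$ in the whole plane.

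Let $\mc N$ be convolution with $(2\pi)^{-1}\chi(x)\log|x|$, where $\chi\in C_c^\infty$. Its symbol is in $S^{-2}$. We take $\chi=1$ on a disc so large that $\mc N\omega$ and $\mc NV$ agree in $\Omega$ with the Newtonian potentials. Put
\[
Z=(q,z),\qquad q=-\dv\mc NV,\qquad z=\nabla^\perp\mc N\omega .
\]
Since $\Delta=\nabla\dv+\nabla^\perp\curl$, we have in $\Omega$
\begin{equation}\label{Zeq}
\curl z=\omega,\qquad\dv z=0,\qquad\p_tz+\nabla q+\omega\bar u^\perp=G' .
\end{equation}
We claim that $DZ$ is as regular as $Z$:
\begin{equation}\label{Zest}
\norm{Z}_{\X^\sigma}+\norm{DZ}_{\X^\sigma}\leq C\big(\norm{\omega_0}_{\sigma-1}+\norm{\omega_b}_{H^{\sigma-1}}+\norm{G}_{\Y^\sigma}\big).
\end{equation}
The term $\dv\mc NG'$ lies in $\X^{\sigma+1}$. The other terms of $Z$ have the form $Lw$, where $L=\pm\p_i\mc N$ and $w$ is $\omega$ or a component of $\omega\bar u$. Now
\[
DLw=L\big(\p_tw+\dv(w\bar u)\big)+\sum_l[\bar u_l,\p_lL]w .
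\]
The expression $\p_tw+\dv(w\bar u)$ is $p$, or a component of $p\bar u+\omega D\bar u$. It belongs to $\Y^{\sigma-1}$ by \eqref{prod2}. So \eqref{Zest} follows from Lemma \ref{lem-comm}.

Evaluating \eqref{vort} and its time derivative at $t=0$, we get
\[
\jet{Z(0)}_\sigma\leq C_0\big(\norm{\omega(0)}_{\sigma-1}+\jet{G(0)}_\sigma\big).
\]
By Proposition \ref{prop-trace}, $Z\in C([0,T];H^\sigma)$, and $\norm{Z}_{\X^\sigma}+\norm{Z}_{\G^\sigma}$ is bounded by the right side of \eqref{linest}.

\emph{Step 2: the irrotational part.}
By \eqref{Zeq}, the pair
\begin{equation}\label{split}
U=(q-\phi_t,\ z+\nabla\phi)
\end{equation}
solves our problem if and only if
\begin{equation}\label{phieq}
\begin{cases}
P\phi=Dq-\bar u\cdot Dz+\bar c^2\dv z-G_0&\text{in }\Omega,\\
\phi_t+b\cdot\nabla\phi=q-b\cdot z-\beta&\text{on }\p\Omega,\\
\nabla\phi_0=u^{(0)}-z(0),\quad\phi_1=q(0)-B_0 .
\end{cases}
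\end{equation}
Here $\dv z=0$; we keep this term for later use. The field $u^{(0)}-z(0)$ is curl free in $\Omega$, so $\phi_0$ exists, and we take it with mean zero. By Step 1 the source is in $\X^\sigma$ and the boundary datum is in $\G^\sigma$.

Let $\sigma=s$. The equations at $t=0$ give $U_1=(q_t(0)-\phi_2,\,z_t(0)+\nabla\phi_1)$. Hence \eqref{compat} implies the compatibility conditions of Theorem \ref{thm-wave}, and we obtain a solution $U\in\X^s\cap C([0,T];H^s)$.

Conversely, let $U\in\Y^s$ be a solution and let $\sigma\in\{1,s\}$. Then $\curl u=\omega$ in $\Omega$ by Theorem \ref{thm-vort}. By \eqref{Zeq} the form $(q-B)\,dt+(u-z)\cdot dx$ is closed. So $U$ has the form \eqref{split}, with $\phi\in\X^2$ solving \eqref{phieq}. Theorem \ref{thm-wave} and \eqref{Zest} now bound $\norm{U}_{\X^\sigma}$ by the right side of \eqref{linest}.

Finally $\norm{\bar U}_{\Y^{s-1}}\leq K_0$, so the equations give
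\[
\norm{\p_tU}_{\Y^{\sigma-1}}\leq C_0\big(\norm{U}_{\X^\sigma}+\norm{G}_{\Y^{\sigma-1}}\big).
\]
With \eqref{lower}, this shows that the solution constructed above is in $\Y^s$, and it proves \eqref{linest}.
\end{proof}

\subsection{The nearly uniform case}
Let $U^*$ and $b$ be as in Proposition \ref{prop-decay}, and assume that $U^*$ is transversal.

\begin{prop}\label{prop-lindecay}
There are $T_*,\delta,C>0$ with the following property. Let $T\leq T_0=T_*$, $\norm{\bar U-U^*}_{\Y^s}\leq\delta$ and $\sigma\in\{1,s\}$, and put $d=\norm{\beta}_{\G^\sigma}+\norm{\omega_b}_{H^{\sigma-1}}+\norm{G}_{\Y^\sigma}$. Then every solution $U\in\Y^s$ of \eqref{lin}, \eqref{bc} satisfies
\[
\norm{U}_{\Y^\sigma}\leq C(\norm{U_0}_\sigma+d),\qquad\text{and}\qquad
\norm{U(T_*)}_\sigma\leq\tfrac14\norm{U_0}_\sigma+Cd\quad\text{if }T=T_* .
\]
\end{prop}
\begin{proof}
For any $T_*$, \eqref{accel} holds if $\delta$ is small, and the first estimate is \eqref{linest}. Let $T_1=2\operatorname{diam}\Omega/|u^*|$. Then $\norm{U(T_1)}_\sigma\leq C_1(\norm{U_0}_\sigma+d)$, where $C_1$ does not depend on $T_*$.

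For small $\delta$ no particle stays in $\Omega$ for a time $T_1$. So the solution of \eqref{vort} in $\Omega$ at time $T_1$ does not depend on $\omega_0$. Extend $\omega_b$ boundedly to an element of $H^{\sigma-1}(\mc S)$, using the flattening in the proof of Theorem \ref{thm-vort}, and replace $\omega_0$ by its values on the bottom face. That theorem gives $\norm{\curl u(T_1)}_{\sigma-1}\leq Cd$.

We now use the decomposition \eqref{split} with initial time $T_1$. By \eqref{Zest} and Proposition \ref{prop-trace}, $Z$, the source in \eqref{phieq} and the boundary datum in \eqref{phieq} are all bounded by $Cd$. Apply Proposition \ref{prop-decay} with $\vartheta=1/(4C_1)$, and let $T_*-T_1$ be the time it provides.
\end{proof}

\section{The nonlinear theorems and concluding remarks}\label{sec-main}

From now on $U_1$ and $U_2$ are the values of $\p_tU(0)$ and $\p_t^2U(0)$ computed from \eqref{swe2}, and \eqref{compat} refers to these values. Recall that $\Omega$ is any convex polygon and that $2<s<5/2$.

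\subsection{Data of arbitrary size}

\begin{thm}\label{thm-local}
Let $U_0\in H^s(\Omega)$ be $\nu$-admissible and $\nu$-transversal. Let $\beta\in H^s((0,1)\times\p\Omega)$ and $\omega_b\in H^{s-1}((0,1)\times\Gamma_-)$ satisfy \eqref{compat}. Then there is $T>0$ such that \eqref{swe}, \eqref{bc} has a unique solution with $U(0)=U_0$ and
\[
U\in\bigcap_{j=0}^2C^j([0,T];H^{s-j}(\Omega))\subset C^1([0,T]\times\overline\Omega).
\]
The time $T$ depends on $(U_0,\beta,\omega_b)$ only through $\nu$ and a bound for their norms. Two such solutions with the same inflow sides satisfy
\[
\sup_{[0,T]}\norm{U-\tilde U}_1\leq C\big(\norm{U_0-\tilde U_0}_1+\norm{\beta-\tilde\beta}_{\G^1}+\norm{\omega_b-\tilde\omega_b}_{L^2}\big).
\]
In particular the solution depends H\"older continuously on the data in $C([0,T];H^{s'})$ for every $s'<s$.
\end{thm}
\begin{proof}
The constants $C_0$ may now depend on the norms of the data. Let $\mc B$ be the set of $\bar U\in\Y^s$ such that $\norm{\bar U}_{\Y^s}\leq K$ and $\p_t^j\bar U(0)=U_j$ for $j\leq2$. By weak compactness it is complete for the norm of $\Y^1$. If $K\geq C_0$ it contains the function with Fourier transform
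\begin{equation}\label{first}
\sum_{j\leq2}\frac{t^j}{j!}\,\chi(t\langle\xi\rangle)\,\widehat{EU_j}(\xi),
\end{equation}
where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$.

For $\bar U\in\mc B$, interpolation gives $\norm{\p_t^j\bar U(t)-U_j}_{2+\ep/2-j}\leq CT^{\ep/2}$ for $j\leq2$. Put $K_0=1+2\sum_j\norm{U_j}_{s-j}$, and fix $T_0\leq1$ small in terms of $K_0$ and $\nu$. If $T$ is small in terms of $K$, the assumptions of Subsection \ref{sec-ref} hold with $\nu/2$.

Let $U=\Phi(\bar U)$ be the solution of \eqref{lin}, \eqref{bc} with $G=(0,F-f\bar u^\perp)$. The equations give $\p_t^jU(0)=U_j$ for $j\leq2$, and \eqref{linest} gives $\norm{U}_{\Y^s}\leq C_0+CT$. With $K=2C_0$ and $T$ small, $\Phi$ maps $\mc B$ into itself.

The difference $\Phi(\bar U)-\Phi(\bar U')$ solves \eqref{lin} with coefficient $\bar U$ and with zero initial and boundary data. Its source is $\bar U-\bar U'$ multiplied by a polynomial in $f$, $\bar U$, $\bar U'$ and $\p\Phi(\bar U')$. This factor is bounded in $\Y^{s-1}$. By \eqref{prod2}, and by \eqref{linest} with $\sigma=1$,
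\[
\norm{\Phi(\bar U)-\Phi(\bar U')}_{\Y^1}\leq CT\norm{\bar U-\bar U'}_{\Y^1}.
\]
So $\Phi$ has a fixed point for small $T$, and it solves the nonlinear problem. It belongs to $C([0,T];H^s)$ by Theorem \ref{thm-lin}. The equations then give $\p_t^jU\in C([0,T];H^{s-j})$ for $j\leq3$.

Any solution in $C([0,T];H^s)$ belongs to $\Y^s$ for the same reason. The same application of \eqref{linest} to the difference of two solutions gives uniqueness and the stability estimate.
\end{proof}

The solution satisfies the compatibility conditions at every later time. It can therefore be continued as long as boundary data are given, its $H^s$ norm stays bounded, and it stays $\nu'$-admissible and $\nu'$-transversal for some $\nu'>0$.

\subsection{Global solutions}

\begin{thm}\label{thm-global}
Let $U^*$ be a constant subcritical state with $u^*\cdot n_j\neq0$ and $s<1+\pi/\theta_j$ for all $j$. Let $b=\kappa x$ with $\kappa>0$ small enough, and put $\beta^*=B^*-b\cdot u^*$ and
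\[
d_\infty=\norm{f}_{C^3}+\norm{F}_{C^3}+\sup_{t\geq0}\big(\norm{\beta-\beta^*}_{H^s((t,t+1)\times\p\Omega)}+\norm{\omega_b}_{H^{s-1}((t,t+1)\times\Gamma_-)}\big).
\]
There are $\delta_0,\mu,C>0$ with the following property. If \eqref{compat} holds and $\norm{U_0-U^*}_s+d_\infty\leq\delta_0$, then the solution exists for all $t\geq0$ and
\[
\norm{U(t)-U^*}_s\leq C\big(e^{-\mu t}\norm{U_0-U^*}_s+d_\infty\big).
\]
Two such solutions with the same $f,F,\beta,\omega_b$ satisfy
\[
\norm{U(t)-\tilde U(t)}_1\leq Ce^{-\mu t}\norm{U_0-\tilde U_0}_1 .
\]
\end{thm}
\begin{proof}
The function $U-U^*$ solves \eqref{lin} with $\bar U=U$, $G=(0,F-fu^\perp)$ and boundary data $(\beta-\beta^*,\omega_b)$. Let $T_*$ and $\delta$ be as in Proposition \ref{prop-lindecay}. As long as $T\leq T_*$ and $\norm{U-U^*}_{\Y^s}\leq\delta$, that proposition gives
\[
\norm{U-U^*}_{\Y^s}\leq C(\norm{U_0-U^*}_s+d_\infty).
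\]
The left side is continuous in $T$. For small $\delta_0$, a continuity argument and Theorem \ref{thm-local} extend the solution to $[0,T_*]$. Then
\[
\norm{U(T_*)-U^*}_s\leq\tfrac14\norm{U_0-U^*}_s+Cd_\infty .
\]
By induction the norms at the times $mT_*$ stay below $(1+2C)\delta_0$, so the argument can be repeated for ever. This proves the first estimate.

The difference $W=U-\tilde U$ solves \eqref{lin} with $\bar U=U$ and zero boundary data. Every term of its source contains a factor $W$ and a factor $f$ or $\p\tilde U$. Hence $\norm{G}_{\Y^1}\leq C\delta_0\norm{W}_{\Y^1}$. For small $\delta_0$, Proposition \ref{prop-lindecay} with $\sigma=1$ gives $\norm{W}_{\Y^1}\leq C\norm{W(0)}_1$ and $\norm{W(T_*)}_1\leq\frac12\norm{W(0)}_1$. We iterate again.
\end{proof}

In particular, suppose that the boundary data are taken from a smooth solution close to $U^*$ in a larger domain. Then the limited area solution converges to it exponentially, even if it is started with a small error.

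\subsection{Flows of arbitrary direction}
We now drop transversality and assume that $\curl F=0$. The potential vorticity $(\omega+f)/h$ is then constant along particle paths, and we let each entering particle bring its value from outside. Let $u^e\in C_c^\infty([0,1]\times\R^2)$ be the velocity of an outer flow, and let $\Pi_0\in H^s(\R^2)$. For a velocity $u$ in $\Omega$, define $\Pi[u]$ by
\[
\p_t\Pi+\big(u^e+E(u-u^e)\big)\cdot\nabla\Pi=0\quad\text{in }\R^2,\qquad\Pi(0)=\Pi_0 .
\]
The operator $E$ may be cut off in an arbitrarily thin collar around $\Omega$. We replace \eqref{bc} by
\begin{equation}\label{bc2}
\begin{cases}
B-b\cdot u=\beta&\text{on }\p\Omega,\\
\omega+f=h\,\Pi[u]&\text{wherever }u\cdot n<0 .
\end{cases}
\end{equation}

\begin{thm}\label{thm-any}
Let $U_0\in H^s(\Omega)$ be admissible, and assume that its potential vorticity is $\Pi_0|_\Omega$. Let $\beta\in H^s((0,1)\times\p\Omega)$ satisfy the conditions on $\beta$ in \eqref{compat}. Then, for some $T>0$, the problem \eqref{swe}, \eqref{bc2} has a unique solution in $C([0,T];H^s(\Omega))$ with $U(0)=U_0$.
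\end{thm}
\begin{proof}
We use the regularized Poincar\'e operators of \cite{CM10}. They map $H^r(\Omega)$ into $H^{r+1}(\Omega)$ for every real $r$, and satisfy
\[
\nabla\mc P_1+\mc P_2\curl=I,\qquad\curl\mc P_2=I .
\]
Let $\Theta(U)=\p_th+\dv(hu)$. We can write $g\Theta(U)=\mc M(U)\p U$, where $\mc M$ is a polynomial and $\mc M(\bar U)\p U$ is the left side of the first equation in \eqref{lin}.

Let $\bar U\in\mc B$, with $\mc B$ as in the proof of Theorem \ref{thm-local}. Then $\Pi=\Pi[\bar u]$ is bounded by $C$ in $\Y^s$ \cite[\S3.2]{BCD11}. Put
\[
q=-\mc P_1(\bar h\Pi\bar u^\perp-F),\qquad z=\mc P_2(\bar h\Pi-f).
\]
Define $U=\Phi(\bar U)$ by \eqref{split} and \eqref{phieq} with $G_0=0$. Then
\begin{equation}\label{any}
\begin{gathered}
\mc M(\bar U)\p U=0,\qquad\curl u+f=\bar h\Pi,\\
\p_tu+\nabla B+\bar h\Pi\bar u^\perp=F+\mc P_2\big(\Pi\,\Theta(\bar U)\big).
\end{gathered}
\end{equation}
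The functions $\Theta(\bar U)$ and $\bar h\Pi-\curl\bar u-f$ vanish at $t=0$, together with their first time derivatives. So \eqref{any} gives $\p_t^jU(0)=U_j$ for $j\leq2$. This computation uses only the data, and it shows that \eqref{phieq} satisfies the compatibility conditions of Theorem \ref{thm-wave}.

This time $Z=(q,z)$ has one more derivative: $\norm{Z}_{\X^{s+1}}\leq C$, and the values $\p_t^jZ(0)$, $j\leq2$, do not depend on $\bar U$. If $\p_t^2Z$ is extended in time as in Subsection \ref{sec-ref}, its norm in $H^1((0,2T_0)\times\Omega)$ is at most $C_0+C\sqrt T$. The ordinary trace theorem therefore gives
\[
\norm{Z}_{\X^s}+\norm{Z}_{\G^s}\leq C_0+C\sqrt T .
\]
By Theorem \ref{thm-wave} a bound of the same form holds for $\norm{U}_{\X^s}$. The last time derivative is obtained from \eqref{any}. Also $g\Theta(U)=(\mc M(U)-\mc M(\bar U))\p U$, and $\norm{U-\bar U}_{\Y^{s-1}}\leq CT$ by \eqref{lower}. For small $T$ we thus have
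\[
\norm{U}_{\Y^s}\leq C_0\big(1+\norm{\Theta(\bar U)}_{\Y^{s-1}}\big),\qquad\norm{\Theta(U)}_{\Y^{s-1}}\leq CT .
\]
Let $\mc B'$ be the closed subset of $\mc B$ on which $\norm{\Theta(\bar U)}_{\Y^{s-1}}\leq K_1$. Choose $K_1\geq1$ so that the function \eqref{first} satisfies this bound, then $K$ large, then $T$ small. Then $\mc B'$ is not empty, and $\Phi$ maps it into itself.

Let $\mathrm d$ denote the difference of the quantities attached to two elements of $\mc B'$. The transport estimate in $H^1$ gives
\[
\norm{\mathrm d\Pi}_{\Y^1}+\norm{\mathrm dZ}_{\X^2}\leq C\norm{\mathrm d\bar U}_{\Y^1}.
\]
All these differences vanish at $t=0$ with their first time derivatives. Hence $\norm{\mathrm dZ}_{\X^1}+\norm{\mathrm dZ}_{\G^1}\leq C\sqrt T\norm{\mathrm d\bar U}_{\Y^1}$, as above. The source in the equation for $\mathrm d\phi$ is bounded in $\X^1$ by $C\norm{\mathrm d\bar U}_{\Y^1}$. From Theorem \ref{thm-wave} with $\sigma=1$, \eqref{any}, \eqref{lower} and the formula for $\Theta(U)$, we get
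\begin{align*}
\norm{\mathrm dU}_{\Y^1}&\leq C\sqrt T\norm{\mathrm d\bar U}_{\Y^1}+C\norm{\mathrm d\Theta(\bar U)}_{\Y^0},\\
\norm{\mathrm d\Theta(U)}_{\Y^0}&\leq CT\big(\norm{\mathrm dU}_{\Y^1}+\norm{\mathrm d\bar U}_{\Y^1}\big).
\end{align*}
For small $T$, $\Phi$ is therefore a contraction for the complete metric
\[
\norm{\mathrm d\bar U}_{\Y^1}+T^{-1/2}\norm{\mathrm d\Theta(\bar U)}_{\Y^0}.
\]
At the fixed point $\Theta(U)=0$, and \eqref{any} shows that $U$ is a solution.

Conversely, let $U$ be any solution. Then $w=\omega+f-h\Pi[u]$ belongs to $H^1((0,T)\times\Omega)$ and satisfies $\p_tw+\dv(wu)=0$. It vanishes at $t=0$ and wherever $u\cdot n<0$, so the $L^2$ energy estimate gives $w=0$. It follows that $U$ is a fixed point of $\Phi$, after increasing $K$ and decreasing $T$ if necessary. This gives uniqueness for a short time, and we can restart the argument from any later time.
\end{proof}

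\subsection{Concluding remarks}
We first show why the boundary conditions of \cite{HT14a} had to be changed. In this subsection $\Omega=(0,L_1)\times(0,L_2)$, $f=0$, and $U^*$ is a constant subcritical state with $u_1^*,u_2^*>0$. For a solution $(u,h)$ of the equations linearized at $U^*$, put
\[
\xi=-u^{*\perp}\cdot u,\qquad\eta=g\sqrt{1-|u^*|^2/c^{*2}}\;h,\qquad\zeta=u^*\cdot u+gh .
\]
The conditions adopted in \cite{HT14a} are $\xi=\zeta=0$ on the west and south sides, and $\eta=0$ on the east and north sides.

\begin{prop}\label{prop-sing}
There is a source in $C_c^\infty((0,1);H^3(\Omega)^3)$ for which the solution of this linear problem with zero initial data has, at some time, an unbounded gradient and does not belong to $H^2(\Omega)$.
\end{prop}
\begin{proof}
By the decoupling in \cite[\S1]{HT14a}, the operator acting on $\Xi=(\xi,\eta,\zeta)$ is $S\p_t+\mc A$, where $S$ is a constant invertible matrix. The operator $\mc A$ acts on $\zeta$ as $u^*\cdot\nabla$. On $\xi+i\eta$ it acts, up to complex conjugation, as the Cauchy--Riemann operator in a linear complex coordinate $y$ which is conformal for $N^{-1}$. We centre $y$ at the north-west corner. By \eqref{angle} the angle $\theta$ there is obtuse, so $\lambda=\pi/(2\theta)\in(\frac12,1)$.

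In the sector at this corner, the homogeneous solutions of $\mc A\Xi=0$ which satisfy the boundary conditions have $\zeta=0$ and $\xi+i\eta=\text{const}\cdot y^{(2m+1)\lambda}$, $m\in\mathbb Z$. Let $\Xi_0\neq0$ be one of degree $\lambda$. For functions homogeneous of degree $\lambda+j$, the equation $\mc A\Xi_j=-S\Xi_{j-1}$ with the boundary conditions is a two-point problem in the angular variable. It is regular, because neither $u^*$ nor $-u^*$ lies in the closed sector. It is uniquely solvable for $j=1,2$, because $\lambda+1$ and $\lambda+2$ are not odd multiples of $\lambda$.

Let $\chi\in C_c^\infty(0,1)$, let $\chi_1(x)$ be a cutoff equal to $1$ near the corner, and put $\Xi=\chi_1\sum_{j\leq2}\chi^{(j)}(t)\Xi_j$. This function is smooth in time with values in $H^1$, and it satisfies the boundary conditions. The source $(S\p_t+\mc A)\Xi$ equals $\chi_1\chi'''S\Xi_2$ plus a smooth function, so it takes values in $H^3$. Whenever $\chi(t)\neq0$, $|\nabla\Xi|$ is comparable to $|y|^{\lambda-1}$ near the corner, and $\Xi(t)\notin H^2$.
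\end{proof}

\begin{rmk}
Theorem \ref{thm-local} fails for $s\geq5/2$. Take $F=0$, $U_0=U^*$, $\beta=B^*-b\cdot u^*$ and $\omega_b=e^{-1/t}x_1$. These data are smooth, and compatible to all orders at $t=0$. At a time $t>0$, the particles that have passed through the south-west corner form a $C^1$ curve. Since $\omega/h$ is constant along particle paths, Lemma \ref{lem-label} shows that near an interior point of this curve $\omega(t)$ vanishes on one side and is comparable to the distance $d$ to the curve on the other. An $H^{3/2}$ function on a line which vanishes on a half-line satisfies $\int w^2/d^3<\infty$. Applying this on transversal lines, we see that $\omega(t)\notin H^{3/2}$.
\end{rmk}

\begin{rmk}
Three questions are left open. We have not proved continuity of the solution map in the top norm $H^s$. We do not know a local boundary condition which works when $u\cdot n$ vanishes somewhere, as \eqref{bc2} does. And Proposition \ref{prop-sing} does not exclude a nonlinear theory for the conditions of \cite{HT14a} in a class of solutions which are not Lipschitz.
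\end{rmk}

\end{document}
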